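# A SHORT PROOF OF STATIONARITY AND CARMA AUTOCORRELATION FOR THE COGARCH$(p,q)$ VOLATILITY

Claude

*Autonomous unpublished manuscript*

Brockwell, Chadraa and Lindner [*Ann. Appl. Probab.* **16** (2006) 790–826] gave conditions under which the COGARCH$(p,q)$ volatility has a strictly stationary version whose autocorrelation function is that of a continuous-time ARMA process. We give a short, self-contained proof of both assertions, with the original hypotheses and all the original formulas. After a translation, the stationary state vector is a Lebesgue integral of an explicit series. Its existence then follows from the law of large numbers, and the finiteness of its moments from Minkowski's inequality. The Itô isometry reduces the covariance calculation to one scalar linear equation.

## 1. Introduction

The volatility of a discrete-time GARCH process with finite fourth moments has the correlations of an autoregressive moving average (ARMA) process; see Bollerslev [3]. Klüppelberg, Lindner and Maller [12] constructed a continuous-time model of order $(1,1)$ driven by a single Lévy process, and Brockwell, Chadraa and Lindner [6] extended it to all orders $q\ge p\ge1$. The main result of [6] has two parts. A logarithmic condition on the Lévy measure gives a strictly stationary volatility ([6], Theorem 3.1). Under a fourth-moment condition, this volatility has the autocorrelation function of a continuous-time ARMA (CARMA) process ([6], Theorem 4.4). We prove both parts in full.

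The argument in [6] begins with compound Poisson noise and reaches general noise through stability theorems for stochastic differential equations. Stationarity is then deduced from the theory of random recurrence equations [4]. The second part takes four further steps:

- a renewal argument leading to a distributional fixed point equation;
- a COGARCH$(1,1)$ majorant, used to import moment bounds from [12] and to approximate stationary laws;
- the calculation of the generator of a matrix semigroup;
- a second-moment calculation with Kronecker products.

None of this machinery is needed here. We translate the state vector so that the inhomogeneous term of its equation becomes deterministic, and we write the solution of the homogeneous equation as a sum over finite sets of jump times. One termwise estimate of this sum gives both stationarity and moments, for every Lévy measure at once. Compensating the jumps then yields $\operatorname{var}(V_\infty)=mE(V_\infty^2)$ for the stationary volatility $V_\infty$, with an explicit constant $m$. This equation determines the only unknown in the covariance function.

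Several later papers are closely related. Iacus, Mercuri and Rroji [10] review the COGARCH$(p,q)$ theory, relying on the recurrence equations of [6]. Behme and Lindner [2] study stationarity, and Behme [1] moments, for multivariate generalized Ornstein–Uhlenbeck processes, which solve linear equations of a more general kind. Stelzer [15] treats a matrix-valued COGARCH$(1,1)$ model by means of a univariate majorant and differential equations for moments. Nie [13] uses the compensated quadratic variation to study moments in a model with delay.

The individual devices below also have precedents. The series is a form of the Peano series of product integration (Gill and Johansen [7]), and it parallels the Volterra expansion of ARCH$(\infty)$ processes in Giraitis, Kokoszka and Leipus [8]. Starting a linear equation in the infinite past is classical; see Brandt [5]. For $q=1$, the translation amounts to working with the volatility instead of the state, as in [12] and [15], and our integral becomes the exponential functional of [12]. Compensation is the continuous-time form of the ARMA representation in [3], which Giraitis and Surgailis [9] used to obtain second moments of ARCH$(\infty)$ processes. The choice of norm and the Bauer–Fike eigenvalue bound are taken over from [6]. Our contribution is to combine these devices into a direct proof for all orders.

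Section 2 sets up the model. The two parts of the main result are stated in Sections 3 and 4. Section 5 records the results of [6] on positivity and squared increments in the stationary case, which follow quickly by the same method. Sections 6 and 7 contain the complete proof of the main result, and Section 8 proves these two complements.

## 2. The model equations

Let $q\ge p\ge1$ and $\alpha_0>0$. Let $\alpha_1,\dots,\alpha_q,\beta_1,\dots,\beta_q$ be real, with $\alpha_p\ne0$, $\beta_q\neq0$ and $\alpha_j=0$ for $j>p$. Write $\mathbf e_1,\dots,\mathbf e_q$ for the standard basis vectors, and put

$$
B=\begin{bmatrix}0&1&\cdots&0\\ \vdots&\vdots&\ddots&\vdots\\ 0&0&\cdots&1\\ -\beta_q&-\beta_{q-1}&\cdots&-\beta_1\end{bmatrix},\qquad \mathbf a=(\alpha_1,\dots,\alpha_q)',\qquad \mathbf e=\mathbf e_q,
$$

where $B=-\beta_1$ if $q=1$. Let $L$ be a Lévy process with Lévy measure $\nu\ne0$, and set $U_t=\sum_{0<u\le t}(\Delta L_u)^2$.

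**DEFINITION 2.1** ([6]). A *state process* is a cadlag solution of

$$
d\mathbf Y_t=B\mathbf Y_{t-}\,dt+\mathbf eV_t\,dU_t,\qquad V_t=\alpha_0+\mathbf a'\mathbf Y_{t-},\tag{2.1}
$$

with $\mathbf Y_{0-}=\mathbf Y_0$ independent of $(L_t)_{t\ge0}$. The process $V$ is its *volatility*. When $V$ is strictly stationary and nonnegative, $G_t=\int_0^t\sqrt{V_s}\,dL_s$ is a COGARCH$(p,q)$ *process*.

Since its coefficients are Lipschitz, (2.1) has exactly one solution for each $\mathbf Y_0$ ([14], Chapter V, Theorem 7). We write $(\mathcal F_t)$ for the usual augmentation of the filtration generated by $\mathbf Y_0$ and $L$. For each fixed $t$ we have $V_t=\alpha_0+\mathbf a'\mathbf Y_t$ almost surely.

As in [6], we assume throughout that *the eigenvalues of $B$ are distinct*, and we denote their largest real part by $\lambda$. Fix any $r\in[1,\infty]$ and any matrix $S$ for which $S^{-1}BS$ is diagonal. Give $\mathbb C^q$ the norm $\|\mathbf x\|=\|S^{-1}\mathbf x\|_r$, and give matrices the corresponding operator norm. Then

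$$
\|e^{Bt}\|\le e^{\lambda t},\qquad t\ge0.\tag{2.2}
$$

We shall use the constants

$$
\kappa=\|\mathbf{ea}'\|=\|S^{-1}\mathbf{ea}'S\|_r>0,\qquad \mu=\int y^2\,d\nu(y),\qquad \rho=\int y^4\,d\nu(y),
$$

and the polynomials

$$
a(z)=\alpha_1+\alpha_2z+\dots+\alpha_pz^{p-1},\qquad b(z)=z^q+\beta_1z^{q-1}+\dots+\beta_q.
$$

Here $\mu<\infty$ is equivalent to $EL_1^2<\infty$, and $\rho<\infty$ to $EL_1^4<\infty$. Since $(zI-B)(1,z,\dots,z^{q-1})'=b(z)\mathbf e$, we have, for any companion matrix $B$,

$$
\int_0^\infty e^{-zt}\,\mathbf a'e^{Bt}\mathbf e\,dt=\mathbf a'(zI-B)^{-1}\mathbf e=\frac{a(z)}{b(z)},\qquad \Re z>\lambda.\tag{2.3}
$$

We use two textbook facts about the jumps of $L$.

*Campbell's formulas* [11]. For measurable $f\ge0$ with $f(0)=0$,

$$
E\sum_{0<u\le t}f(\Delta L_u)=t\int f\,d\nu,\qquad E\prod_{0<u\le t}\bigl(1+f(\Delta L_u)\bigr)=\exp\Bigl(t\int f\,d\nu\Bigr).\tag{2.4}
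$$

*Compensation and the Itô isometry* [14]. Let $\mu<\infty$, put $M_t=U_t-\mu t$, and let $H$ be predictable. If $E|H_s|$ is locally bounded, then $\int H\,dM$ is a martingale. If $\rho<\infty$ and $EH_s^2$ is locally bounded, then $E(\int_0^tH\,dM)^2=\rho\int_0^tEH_s^2\,ds$.

## 3. Stationarity of the state process

The first part of the main result is Theorem 3.1 of [6].

**THEOREM 3.1.** *Assume that*

$$
\int\log(1+\kappa y^2)\,d\nu(y)<-\lambda.\tag{3.1}
$$

*Then there is a finite random vector $\mathbf Y_\infty$ to which every state process converges in distribution as $t\to\infty$. When $\mathbf Y_0$ has the law of $\mathbf Y_\infty$, both $\mathbf Y$ and $V$ are strictly stationary.*

We write $V_\infty=\alpha_0+\mathbf a'\mathbf Y_\infty$.

**REMARK 3.2.** The diagonalization of $B$ enters our proofs only through (2.2). All the results therefore remain true, with repeated eigenvalues allowed, for any vector norm and real number $\lambda$ satisfying (2.2), provided $\kappa=\|\mathbf{ea}'\|$ is computed in that norm. Compare [6], Remark 3.4(b).

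## 4. Second-order structure of the volatility

For real $k\ge1$ define

$$
\Psi(k)=k\lambda+\int\bigl((1+\kappa y^2)^k-1\bigr)\,d\nu(y).
$$

In particular,

$$
\Psi(1)=\lambda+\kappa\mu,\qquad \Psi(2)=2\Psi(1)+\kappa^2\rho.
$$

Thus $\Psi(1)<0$ and $\Psi(2)<0$ are exactly conditions (4.2) and (4.3) of [6], and the second implies the first. When $\mu<\infty$, put $\widetilde B=B+\mu\mathbf{ea}'$. This is the companion matrix of the polynomial $\widetilde b=b-\mu a$.

**PROPOSITION 4.1.** (a) *If $\Psi(k)<0$, then (3.1) holds and $E\|\mathbf Y_\infty\|^k<\infty$.*

(b) *If $\Psi(1)<0$, then every eigenvalue of $\widetilde B$ has negative real part, $\beta_q\ne\mu\alpha_1$, and*

$$
E\mathbf Y_\infty=\mathbf c:=\frac{\alpha_0\mu}{\beta_q-\mu\alpha_1}\,\mathbf e_1,\qquad EV_\infty=\theta:=\frac{\alpha_0\beta_q}{\beta_q-\mu\alpha_1}.
$$

*Moreover, the stationary state process satisfies*

$$
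E(\mathbf Y_{t+h}-\mathbf c\mid\mathcal F_t)=e^{\widetilde Bh}(\mathbf Y_t-\mathbf c),\qquad t,h\ge0.\tag{4.1}
$$

Now suppose that $\Psi(2)<0$. Let $\widetilde L$ be a two-sided Lévy process with $E\widetilde L_1=\mu$ and $\operatorname{var}(\widetilde L_1)=\rho$. The stationary CARMA$(q,p-1)$ process driven by $\widetilde L$, with autoregressive polynomial $\widetilde b$, moving average polynomial $a$ and location parameter $0$, is

$$
\psi_t=\mathbf a'\zeta_t,\qquad \zeta_t=\int_{-\infty}^te^{\widetilde B(t-s)}\mathbf e\,d\widetilde L_s.
$$

Set

$$
\Sigma=\rho\int_0^\infty e^{\widetilde Bs}\mathbf{ee}'e^{\widetilde B's}\,ds,\qquad m=\mathbf a'\Sigma\mathbf a.
$$

The second part of the main result is Theorem 4.4 of [6].

**THEOREM 4.2.** *Assume that $\Psi(2)<0$, and let $V$ be the stationary volatility.*

(a) *We have $EV_\infty=\theta$, $E\psi_t=\alpha_1\mu/(\beta_q-\mu\alpha_1)$, $\operatorname{cov}(\zeta_t)=\Sigma$ and $\operatorname{var}(\psi_t)=m\in[0,1)$. Furthermore,*

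$$
\operatorname{cov}(\mathbf Y_\infty)=\frac{\theta^2}{1-m}\,\Sigma,\qquad \operatorname{var}(V_\infty)=\frac{\theta^2m}{1-m},\tag{4.2}
$$

$$
\operatorname{cov}(V_{t+h},V_t)=\frac{\theta^2}{1-m}\operatorname{cov}(\psi_{t+h},\psi_t),\qquad t,h\ge0.\tag{4.3}
$$

*Hence the autocorrelation functions of $V$ and $\psi$ coincide.*

(b) *The matrix $T=I\otimes\widetilde B+\widetilde B\otimes I+\rho\,(\mathbf{ea}')\otimes(\mathbf{ea}')$ is invertible, and $\operatorname{cov}(\mathbf Y_\infty)$ is the only matrix $C$ satisfying*

$$
T\operatorname{vec}(C)=-\rho\theta^2\operatorname{vec}(\mathbf{ee}').\tag{4.4}
$$

*Here $\otimes$ is the Kronecker product and $\operatorname{vec}$ stacks the columns of a matrix.*

(c) *If $\widetilde B$ has distinct eigenvalues $\widetilde\lambda_1,\dots,\widetilde\lambda_q$, then, with $\widetilde b'$ the derivative of $\widetilde b$,*

$$
\operatorname{cov}(V_{t+h},V_t)=\frac{\rho\theta^2}{1-m}\sum_{j=1}^q\frac{a(\widetilde\lambda_j)\,a(-\widetilde\lambda_j)}{\widetilde b'(\widetilde\lambda_j)\,\widetilde b(-\widetilde\lambda_j)}\,e^{\widetilde\lambda_jh},\qquad t,h\ge0.
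$$

## 5. Positivity and the squared increments

The next two statements are Theorems 5.1(b) and 6.1 of [6]. They play no part in the proof of the main result.

**THEOREM 5.1.** *Assume (3.1) and*

$$
\mathbf a'e^{Bt}\mathbf e\ge0\qquad\text{for all }t\ge0.\tag{5.1}
$$

*Then, almost surely, the stationary volatility satisfies $V_t\ge\alpha_0$ for all $t\ge0$.*

For $\delta>0$ write $G_t^{(\delta)}=G_{t+\delta}-G_t$.

**THEOREM 5.2.** *Assume $\Psi(1)<0$, $EL_1=0$ and (5.1), and let $V$ be the stationary volatility. For $t\ge0$ and $h\ge\delta$,*

$$
EG_t^{(\delta)}=0,\qquad E\bigl((G_t^{(\delta)})^2\bigr)=\delta\theta E(L_1^2),\qquad \operatorname{cov}(G_t^{(\delta)},G_{t+h}^{(\delta)})=0.
$$

*If also $\Psi(2)<0$, then*

$$
\operatorname{cov}\bigl((G_t^{(\delta)})^2,(G_{t+h}^{(\delta)})^2\bigr)=E(L_1^2)\,\mathbf a'e^{\widetilde Bh}\widetilde B^{-1}(I-e^{-\widetilde B\delta})\operatorname{cov}(\mathbf Y_\delta,G_\delta^2).
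$$

## 6. Proofs for Section 3

Since $\mathbf a\ne\mathbf 0$, we can choose $\mathbf v\in\mathbb R^q$ with $\mathbf a'\mathbf v=\alpha_0$. Put $\mathbf w=-B\mathbf v$. In terms of $\mathbf X=\mathbf Y+\mathbf v$, equation (2.1) reads

$$
d\mathbf X_t=(B\,dt+\mathbf{ea}'\,dU_t)\,\mathbf X_{t-}+\mathbf w\,dt.\tag{6.1}
$$

Extend $L$ to a two-sided Lévy process, with the part at negative times independent of $\mathbf Y_0$ and $(L_t)_{t\ge0}$. Write $A_u=(\Delta L_u)^2\mathbf{ea}'$. For real $s\le t$ define

$$
J_{s,t}=e^{B(t-s)}+\sum_{n\ge1}\ \sum_{s<u_1<\dots<u_n\le t}e^{B(t-u_n)}A_{u_n}e^{B(u_n-u_{n-1})}\cdots A_{u_1}e^{B(u_1-s)},\tag{6.2}
$$

where the $u_i$ range over the jump times of $L$.

By (2.2), the term indexed by $u_1,\dots,u_n$ has norm at most $e^{\lambda(t-s)}\prod_i\kappa(\Delta L_{u_i})^2$. Summing over all finite sets of jump times gives

$$
\|J_{s,t}\|\le R_{s,t}:=e^{\lambda(t-s)}\prod_{s<u\le t}\bigl(1+\kappa(\Delta L_u)^2\bigr).\tag{6.3}
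$$

The product is finite because the squared jumps are summable on bounded intervals. So, path by path, (6.2) converges absolutely and uniformly for $s,t$ in bounded sets. This justifies the rearrangements and limits in the next proof. In particular, for $s<t$ the left limit $J_{s,t-}$ is given by (6.2) with $u_n<t$.

**LEMMA 6.1.** *We have $J_{s,t}=J_{u,t}J_{s,u}$ for $s\le u\le t$, and the solution of (6.1) is*

$$
\mathbf X_t=J_{0,t}\mathbf X_0+\int_0^tJ_{s,t}\mathbf w\,ds,\qquad t\ge0.\tag{6.4}
$$

**PROOF.** For the first claim, split each set of jump times in (6.2) into its parts in $(s,u]$ and $(u,t]$. For the second, group the terms of (6.2) according to their last jump time. This gives

$$
e^{-Bt}J_{s,t}=e^{-Bs}+\sum_{s<u\le t}e^{-Bu}A_uJ_{s,u-}.
$$

Define $\mathbf X$ by (6.4), insert this identity, and exchange the sum and the integral. Since $\mathbf X_{u-}=J_{0,u-}\mathbf X_0+\int_0^uJ_{s,u-}\mathbf w\,ds$, the result is

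$$
e^{-Bt}\mathbf X_t=\mathbf X_0+\int_0^te^{-Bs}\mathbf w\,ds+\sum_{0<u\le t}e^{-Bu}A_u\mathbf X_{u-}.
$$

By the product rule, this is (6.1). □

**PROOF OF THEOREM 3.1.** The processes $\log R_{0,t}$ and $\log R_{-t,0}$, $t\ge0$, have stationary independent increments, and each is $\lambda t$ plus a nondecreasing process. By (2.4) and the strong law of large numbers, almost surely,

$$
\lim_{t\to\infty}\frac{\log R_{0,t}}t=\lim_{t\to\infty}\frac{\log R_{-t,0}}t=\lambda+\int\log(1+\kappa y^2)\,d\nu(y)<0.
$$

Thus $R_{0,t}$ and $R_{-t,0}$ decay exponentially. Since $R_{s,t}=R_{0,t}R_{s,0}$ for $s\le0\le t$, it follows from (6.3) that, almost surely, all the integrals

$$
\mathbf X_t^*=\int_{-\infty}^tJ_{s,t}\mathbf w\,ds,\qquad t\ge0,\tag{6.5}
$$

converge absolutely. The process $\mathbf X^*$ is strictly stationary, because $\mathbf X_t^*$ is a fixed measurable function of the shifted jumps $(\Delta L_{t+u})_{u\le0}$.

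The vector $\mathbf X_0^*$ is independent of $(L_t)_{t\ge0}$. Splitting (6.5) at $s=0$ and using $J_{s,t}=J_{0,t}J_{s,0}$ shows that $\mathbf X^*$ satisfies (6.4). Hence $\mathbf Y^*=\mathbf X^*-\mathbf v$ is a strictly stationary state process.

For an arbitrary state process $\mathbf Y$, (6.3) and (6.4) give

$$
\|\mathbf Y_t-\mathbf Y_t^*\|\le R_{0,t}\,\|\mathbf Y_0-\mathbf Y_0^*\|\longrightarrow0\qquad\text{a.s.}
$$

So $\mathbf Y_t$ converges in distribution to $\mathbf Y_\infty:=\mathbf Y_0^*$. If $\mathbf Y_0$ has this law, then by (6.4) the whole process $\mathbf Y$ has the law of $\mathbf Y^*$. It is then strictly stationary, and so is $V$, since $V_t=\alpha_0+\mathbf a'\mathbf Y_t$ a.s. for each $t$. □

## 7. Proofs for Section 4

**PROOF OF PROPOSITION 4.1.** (a) The inequality $k\log x\le x^k-1$ gives (3.1). By (2.4), $E(R_{-s,0}^k)=e^{s\Psi(k)}$. Minkowski's inequality applied to (6.5) therefore yields

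$$
\bigl(E\|\mathbf Y_\infty+\mathbf v\|^k\bigr)^{1/k}\le\|\mathbf w\|\int_0^\infty e^{s\Psi(k)/k}\,ds<\infty.
$$

(b) Here $\kappa\mu<-\lambda$. If $\Re z\ge0$, then $(zI-B)^{-1}=\int_0^\infty e^{-zt}e^{Bt}\,dt$ has norm at most $1/|\lambda|$, by (2.2). For such $z$, the equation $\widetilde B\mathbf x=z\mathbf x$ implies

$$
\|\mathbf x\|=\|\mu(zI-B)^{-1}\mathbf{ea}'\mathbf x\|\le\frac{\kappa\mu}{|\lambda|}\|\mathbf x\|,
$$

and so $\mathbf x=\mathbf 0$. Thus every eigenvalue of $\widetilde B$ has negative real part, and $e^{\widetilde Bh}\to0$ exponentially as $h\to\infty$. From $\widetilde B\mathbf e_1=-(\beta_q-\mu\alpha_1)\mathbf e$ we obtain $\beta_q\ne\mu\alpha_1$ and $\widetilde B\mathbf c=-\alpha_0\mu\mathbf e$.

Substituting $dU_t=\mu\,dt+dM_t$ in (2.1) now gives

$$
d\mathbf Y_t=\widetilde B(\mathbf Y_t-\mathbf c)\,dt+\mathbf eV_t\,dM_t.
$$

By variation of constants,

$$
\mathbf Y_{t+h}-\mathbf c=e^{\widetilde Bh}(\mathbf Y_t-\mathbf c)+\int_{(t,t+h]}e^{\widetilde B(t+h-s)}\mathbf eV_s\,dM_s.\tag{7.1}
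$$

Take $\mathbf Y$ stationary. The process $V$ is predictable, and $E|V_s|$ is a finite constant by (a). The integral in (7.1) therefore has conditional mean zero given $\mathcal F_t$, which proves (4.1). Taking expectations in (4.1) and letting $h\to\infty$ gives $E\mathbf Y_\infty=\mathbf c$. Hence $EV_\infty=\alpha_0+\mathbf a'\mathbf c=\theta$. □

**PROOF OF THEOREM 4.2.** (a) By Proposition 4.1, $E\|\mathbf Y_\infty\|^2<\infty$ and $EV_\infty=\theta\ne0$. The two terms on the right of (7.1) are uncorrelated, so stationarity and the Itô isometry give

$$
\operatorname{cov}(\mathbf Y_\infty)=e^{\widetilde Bh}\operatorname{cov}(\mathbf Y_\infty)e^{\widetilde B'h}+\rho E(V_\infty^2)\int_0^he^{\widetilde Bs}\mathbf{ee}'e^{\widetilde B's}\,ds.
$$

Letting $h\to\infty$, we find $\operatorname{cov}(\mathbf Y_\infty)=E(V_\infty^2)\Sigma$. Multiplication by $\mathbf a'$ on the left and $\mathbf a$ on the right gives $\operatorname{var}(V_\infty)=mE(V_\infty^2)$, that is,

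$$
(1-m)\,E(V_\infty^2)=\theta^2>0.
$$

Thus $0\le m<1$ and $E(V_\infty^2)=\theta^2/(1-m)$, which proves (4.2). By (4.1),

$$
\operatorname{cov}(V_{t+h},V_t)=\mathbf a'e^{\widetilde Bh}\operatorname{cov}(\mathbf Y_\infty)\mathbf a=\frac{\theta^2}{1-m}\,\mathbf a'e^{\widetilde Bh}\Sigma\mathbf a.\tag{7.2}
$$

On the other hand, the integral defining $\zeta_t$ has mean $-\mu\widetilde B^{-1}\mathbf e=\mathbf c/\alpha_0$, and the isometry for $\widetilde L_s-\mu s$ gives $\operatorname{cov}(\zeta_{t+h},\zeta_t)=e^{\widetilde Bh}\Sigma$. The formulas for $\zeta$ and $\psi$ follow, and with (7.2) so does (4.3).

(b) Under $\operatorname{vec}$, the matrix $T$ represents the linear map

$$
\mathcal T(C)=\widetilde BC+C\widetilde B'+\rho\,(\mathbf a'C\mathbf a)\,\mathbf{ee}'.
$$

Integrating the derivative of $e^{\widetilde Bs}Ce^{\widetilde B's}$ shows that every $q\times q$ matrix $C$ satisfies

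$$
C=-\int_0^\infty e^{\widetilde Bs}(\widetilde BC+C\widetilde B')e^{\widetilde B's}\,ds.\tag{7.3}
$$

For $C=\rho\,\mathbf{ee}'$ this says that $\widetilde B\Sigma+\Sigma\widetilde B'=-\rho\,\mathbf{ee}'$. Hence $\mathcal T(\Sigma)=-\rho(1-m)\mathbf{ee}'$, and by (4.2) the matrix $\operatorname{cov}(\mathbf Y_\infty)$ solves (4.4).

If $\mathcal T(C)=0$, then (7.3) gives $C=(\mathbf a'C\mathbf a)\Sigma$, and so $\mathbf a'C\mathbf a=m\,\mathbf a'C\mathbf a$. Since $m<1$, we get $\mathbf a'C\mathbf a=0$ and then $C=0$. Thus $T$ is invertible.

(c) By (2.3) applied to $\widetilde B$, the function $g(s)=\mathbf a'e^{\widetilde Bs}\mathbf e$ has Laplace transform $a/\widetilde b$ on $\Re z\ge0$. Partial fractions give $g(s)=\sum_je^{\widetilde\lambda_js}a(\widetilde\lambda_j)/\widetilde b'(\widetilde\lambda_j)$. Therefore

$$
\mathbf a'e^{\widetilde Bh}\Sigma\mathbf a=\rho\int_0^\infty g(s+h)g(s)\,ds=\rho\sum_{j=1}^q\frac{a(\widetilde\lambda_j)}{\widetilde b'(\widetilde\lambda_j)}\,e^{\widetilde\lambda_jh}\int_0^\infty e^{\widetilde\lambda_js}g(s)\,ds.
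$$

The last integral equals $a(-\widetilde\lambda_j)/\widetilde b(-\widetilde\lambda_j)$, and (7.2) completes the proof. □

## 8. Proofs for Section 5

**PROOF OF THEOREM 5.1.** Put $f(t)=\mathbf a'e^{Bt}\mathbf e\ge0$, and note that $\lambda<0$ by (3.1). By (2.3), the continuous function $f$ is not identically zero, and $\alpha_1/\beta_q=\int_0^\infty f(t)\,dt>0$. In Section 6 we may therefore take $\mathbf v=(\alpha_0/\alpha_1)\mathbf e_1$, which gives $\mathbf w=(\alpha_0\beta_q/\alpha_1)\mathbf e$.

By (6.2), $\mathbf a'J_{s,t}\mathbf e$ is $f(t-s)$ plus a sum of products of squared jumps and values of $f$. It is thus at least $f(t-s)$. By (6.5), almost surely for all $t\geq 0$,

$$
\alpha_0+\mathbf a'\mathbf Y_t^*=\mathbf a'\mathbf X_t^*\ge\frac{\alpha_0\beta_q}{\alpha_1}\int_{-\infty}^tf(t-s)\,ds=\alpha_0.
$$

Taking left limits proves the claim. □

**PROOF OF THEOREM 5.2.** We condition as in [6] and [12]. The law of $(\mathbf Y_t,(L_{t+s}-L_t)_{s\ge0})$ does not depend on $t$, so we may take $t=0$. The process $G$ is a square integrable martingale with predictable quadratic variation $E(L_1^2)\int_0^\cdot V_s\,ds$. This gives the first three formulas.

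Suppose that $\Psi(2)<0$. Since $[L,L]_u=uE(L_1^2)+M_u$, the variable

$$
[G,G]_u=E(L_1^2)\int_0^uV_s\,ds+\int_0^uV_s\,dM_s
$$

is square integrable. The Burkholder–Davis–Gundy inequality $E(G_u^4)\le\mathrm{const}\cdot E([G,G]_u^2)$ (see [14]) shows that $G$ has finite fourth moments. For $h\ge\delta$, (4.1) gives

$$
\begin{aligned}
E\bigl((G_h^{(\delta)})^2\mid\mathcal F_\delta\bigr)&=E(L_1^2)\int_h^{h+\delta}E(V_s\mid\mathcal F_\delta)\,ds\\
&=E(L_1^2)\Bigl(\delta\theta+\mathbf a'e^{\widetilde Bh}\widetilde B^{-1}(I-e^{-\widetilde B\delta})(\mathbf Y_\delta-\mathbf c)\Bigr).
\end{aligned}
$$

Taking the covariance with $G_\delta^2$ yields the last formula. □
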